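# Applying the Inverse Average Magnitude-Squared Coherence Index for Measuring the Largest Lyapunov Exponent of the Hénon Mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact asymptotic relation between the inverse average magnitude-squared coherence index (IAMSCI) $f$ and the largest Lyapunov exponent $\lambda$ of the Hénon mapping $x_{n+1}=1-Ax_n^2+y_n$, $y_{n+1}=bx_n$. Two series of $N$ samples are generated from random initial conditions at a distance of order $e^{-\kappa N}$. When the Welch segments become long but remain short relative to the record, we prove that
$$f\longrightarrow 20\log_{10}\max(1,\lambda/\kappa)$$
in probability. This holds for every $A\neq0$ and $0<|b|\le1$, with no hypothesis on hyperbolicity or decay of correlations. For a fixed number of segments and $\lambda\ne0$, the limit is another universal function of $\lambda/\kappa$, zero up to $1$ and strictly increasing afterwards. The index therefore detects the order-chaos transition and also measures the exponent.

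## 1. Introduction

Fadragas and Orozco Morales [1] proposed to recognize chaos in the Hénon mapping through the loss of coherence between two series with nearby initial conditions, as had been done for the logistic equation [2]. They computed the IAMSCI for 120 parameter values and found it positive where a numerical estimate of $\lambda$ was positive. Their comparison leaves open whether the criterion is valid in general, what the size of $f$ means, and how many samples are needed.

The closest rigorous work known to us concerns another spectral method, the 0–1 test. Gottwald and Melbourne [3,4] justified it for periodic and quasiperiodic motion, and for chaotic systems with exponential decay of correlations or a suitable Young tower. For Hénon attractors such structure is known only on special parameter sets, of Benedicks–Carleson type [5]. The output of that test is also binary. On the heuristic side, it is classical that an error $\varepsilon$ becomes visible after the predictability time $\lambda^{-1}\ln(1/\varepsilon)$ [6].

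Here we compute the limit of the IAMSCI at every parameter value, and show that it determines $\lambda$. The starting point is Burguet's theorem on Sinai–Ruelle–Bowen (SRB) measures [7]. That theorem describes one orbit over an infinite time and gives no rate. We must describe two exponentially close orbits over a time comparable to their predictability time. We prove that they agree until that time and, up to a small mean-square error and a periodic phase, are independent afterwards.

## 2. Methods and Materials

### 2.1 Obtaining the pair of discrete-time series

Let
$$T(x,y)=(1-Ax^2+y,\;bx),\qquad A\ne0,\quad 0<|b|\le1 .$$
The mapping $(1-Ax^2+By,\,Bx)$ printed in [1] takes this form, with $b=B^2$, after rescaling $y$. Both that mapping and the classical one with $b=0.3$ are thus included.

Let $K$ be the set of points with bounded forward orbit, assumed to have positive area. Let $(z,u)$ have any probability density on $K\times\mathbb R^2$. Fix $\kappa>0$ and put
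$$\tilde z=z+\varepsilon u,\qquad \varepsilon=\varepsilon_N=e^{-\kappa N+o(N)} .$$
The two series $x_n$ and $\tilde x_n$, $0\le n<N$, are the first coordinates of $T^nz$ and $T^n\tilde z$.

### 2.2 Determining the largest Lyapunov exponent

The exponent is
$$\lambda(z)=\limsup_{n\to\infty}\frac1n\ln\|DT^n(z)\| .$$
The restriction of $T$ to any closed disc extends to a $C^\infty$ diffeomorphism of the sphere. The following results for compact surfaces therefore apply to bounded orbits.

**(F1)** (Burguet [7].) There are countably many ergodic SRB measures such that Lebesgue almost every point with $\lambda>0$ is generic for one of them, meaning that its empirical measures converge to that measure.

Such a measure $\mu$ has exponents $\lambda_\mu>0$ and $\ln|b|-\lambda_\mu<0$.

**(F2)** (Ledrappier [8], Ledrappier–Young [9], with Ornstein's theorem [10].) The entropy of $\mu$ is $\lambda_\mu$. Its conditional measures on unstable manifolds are equivalent to arclength. The system $(T,\mu)$ is isomorphic to the product of a finite-alphabet Bernoulli shift and a rotation on $\mathbb Z/p\mathbb Z$.

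**(F3)** (Pesin; see [11].) The local stable manifolds through a Pesin block have absolutely continuous holonomies, with uniformly bounded Jacobians between nearby uniformly transverse curves.

**(F4)** (Ruelle [12, Theorem 4.1].) If an orbit approaches a Lyapunov regular orbit exponentially fast, it has the same forward exponents, and every nonzero tangent vector has an exact growth rate equal to one of them.

**(F5)** (Yomdin [13].) Given a line segment and $\delta>0$, there is $\delta_0>0$ with the following property for all large $N$. If the orbits of a subset of the segment stay within $\delta_0$ of one another for $n<N$, then its image under $T^{N-1}$ has length at most $e^{\delta N}$.

We also use one inequality from information theory.

**(F6)** (Marton [14].) A random word of length $\ell$, with relative entropy $D$ with respect to a product law, can be coupled to a word of that law so that the expected number of differing letters is at most $\sqrt{\ell D/2}$.

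### 2.3 Estimating the IAMSCI

As in [1], we use Welch's method [15] with a rectangular window. There are $M$ segments
$$I_m=[(m-1)H,\,(m-1)H+L),\qquad 1\le H\le L,\qquad N=L+(M-1)H .$$
For $0\le k<L$ put
$$X_m[k]=\sum_{n\in I_m}x_ne^{-2\pi ikn/L},\qquad V[k]=\frac{(X_1[k],\dots,X_M[k])}{\sqrt{ML}},$$
and define $\tilde V[k]$ from $\tilde x$ in the same way. The averaged periodograms are $\|V\|^2$ and $\|\tilde V\|^2$, and the cross-periodogram is $\langle V,\tilde V\rangle$. They do not depend on the time origin used within each segment. Then
$$MSC[k]=\frac{|\langle V[k],\tilde V[k]\rangle|^2}{\|V[k]\|^2\,\|\tilde V[k]\|^2},\qquad \langle MSC\rangle=\frac1L\sum_kMSC[k],\qquad f=10\log_{10}\frac1{\langle MSC\rangle}.$$
A quotient $0/0$ may be given any value in $[0,1]$.

## 3. Results

Put $\tau(z)=1$ if $\lambda(z)\le\kappa$, and $\tau(z)=\kappa/\lambda(z)$ otherwise. This is the fraction of the record that precedes the predictability time.

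**Theorem 1.** *Let $A\ne0$, $0<|b|\le1$ and $\kappa>0$. If $L\to\infty$ and $L/N\to0$, then, in probability,*
$$\langle MSC\rangle\to\tau(z)^2,\qquad f\to20\log_{10}\max\Big(1,\frac{\lambda(z)}{\kappa}\Big).$$
*In particular, $\kappa\,10^{f/20}\to\max(\lambda(z),\kappa)$.*

The estimator of [1] has $M=9$ and $H/L=3/8$. To cover it, fix $M\ge2$ and $h\in(0,1]$, and consider the rescaled segments
$$J_m=\frac{[(m-1)h,\;(m-1)h+1]}{1+(M-1)h}\subset[0,1].$$
Let $W$ and $\tilde W$ be standard complex Brownian motions that coincide until time $t$ and have independent increments afterwards. Let $\zeta_m$ and $\tilde\zeta_m$ be their increments over $J_m$, and define
$$\Phi(t)=\mathbb E\,\frac{|\langle\zeta,\tilde\zeta\rangle|^2}{\|\zeta\|^2\|\tilde\zeta\|^2},\qquad0\le t\le1 .$$
This function depends only on $M$ and $h$.

**Theorem 2.** *The function $\Phi$ is continuous and strictly increasing, with $\Phi(0)\ge1/M$ and $\Phi(1)=1$. Let $A,b,\kappa$ be as in Theorem 1. If $M$ is fixed, $L\to\infty$ and $H/L\to h$, then*
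$$\langle MSC\rangle\to\Phi(\tau(z))$$
*in probability on the event $\{\lambda(z)\neq0\}$.*

The rest of this section proves both theorems. The letter $C$ denotes constants independent of $N$, and $|E|$ is the length of a set $E$.

### 3.1 Reducing the problem to a line

Write $u=ve$, where $v$ is real and $e=(e_1,e_2)$ is a unit vector with $e_1>0$. At each $z\in K$, at most one direction has upper growth rate smaller than $\lambda(z)$. Hence, for all but countably many $e$, the upper growth rate of $e$ is $\lambda(z)$ for almost every $z$.

Condition on $e$ and on the line $\{z_0+se\}$ containing $z$. By Fubini's theorem we may assume that the preceding property and (F1) hold almost everywhere on this line. Put
$$\gamma_n(s)=T^n(z_0+se).$$
This is a polynomial in $s$, which we also evaluate at complex $s$. The second orbit has parameter $\tilde s=s+\varepsilon v$.

Up to a null set, the trace of $K$ on the line is a countable union of bounded sets $E$ of positive length. On each of them $|\gamma_n|\le R$ for all $n$, and one of the following holds.

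* **Ordered case** ($\lambda\le0$). We have $|\gamma_n'|\le Ce^{an}$ on $E$ for all $n$, with $a<\kappa$. Where $\lambda<0$ we take $a<0$.
* **Chaotic case** ($\lambda>0$). All points of $E$ are generic for one SRB measure $\mu$, and $\limsup\frac1n\ln|\gamma_n'|>0$ on $E$.

Convergence in probability passes to countable mixtures and to absolutely continuous laws. So it suffices to take $s$ uniform on one such $E$, and $v$ independent and uniform on an interval $[-v_0,v_0]$. Absorbing $v_0$ into $\varepsilon$, we take $v_0=1$.

Let $\Lambda\ge3$ be a Lipschitz constant for $T$ on the ball of radius $R+1$ in $\mathbb C^2$. We write $\Delta(s,\rho)$ for the closed complex disc with centre $s$ and radius $\rho$.

### 3.2 Bounding the separation of the orbits

A bound on the derivative along one orbit need not control finite errors. This is the Perron effect [11]. The next lemma excludes it, on our time scale, at almost every point.

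**Lemma 1.** *Suppose that $|\gamma_n|\le R$ and $|\gamma_n'|\le Ce^{an}$ on $E$ for all $n$, with $a\ge0$. If $s_0\in E$ is a density point and $a_1>a$, then*
$$\max_{n\le N}\ \max_{s\in\Delta(s_0,e^{-a_1N})}|\gamma_n(s)-\gamma_n(s_0)|$$
*tends to zero exponentially as $N\to\infty$.*

*Proof.* We use the two-constants theorem in the following form. There is an absolute $\theta>0$ such that, if $g$ is holomorphic on the unit disc, $|g|\le1$, and $|g|\le\alpha\le1$ on a subset of $[-\frac12,\frac12]$ of length at least $\frac12$, then $|g|\le\alpha^\theta$ on $\Delta(0,\frac12)$. The exponent is uniform because the closure of such a subset has capacity at least $1/8$.

Put $\delta=(a_1-a)/2$ and $\rho_0=e^{-(a+\delta)N}$. Call $(\rho,n)$ *good* if $|\gamma_j-\gamma_j(s_0)|\le1$ on $\Delta(s_0,\rho)$ for all $j\le n$. The pair $(\rho_0,0)$ is good.

Let $(\rho,n)$ be good, with $\rho\le\rho_0$ and $n\le N$. By Cauchy's estimate,
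$$g(w)=\tfrac\rho2\,\gamma_n'(s_0+\tfrac\rho2w)$$
satisfies $|g|\le1$ on the unit disc. At points corresponding to $E$ we have $|g|\le Ce^{-\delta N}$. For large $N$ these points fill at least half of $[-\frac12,\frac12]$, because $s_0$ is a density point. The two-constants theorem and integration give
$$|\gamma_n-\gamma_n(s_0)|\le e^{-\theta\delta N/2}\quad\text{on }\Delta(s_0,\rho/4).$$
Each iterate multiplies distances by at most $\Lambda$. Thus $(\rho/4,\,n+\lfloor\theta\delta N/(2\ln\Lambda)\rfloor)$ is good.

After a number of steps bounded independently of $N$, we find that $(\rho_0/C,N)$ is good. The Schwarz lemma then bounds the stated maximum by $Ce^{-\delta N}$. ∎

### 3.3 Evaluating the index in the ordered case

Lemma 1 alone does not give $MSC\to1$, since the periodogram of an ordered orbit can be extremely small. We need an estimate of the relative error.

Choose $a_1$ with $\max(a,0)<a_1<\kappa$, and put $\rho=e^{-a_1N}/14$. Then $\varepsilon/\rho$ is exponentially small. Let $D=D_N\ge N$ satisfy $\ln D=o(N)$. Regard each $X_m[k]$ as a polynomial in $s$. Call $k$ *resolved at $s$* if
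$$\max_{\Delta(s,\rho/2)}|X_1[k]|\ge e^{-D}.$$

**Lemma 2.** *With probability tending to one, $MSC[k]=1-o(1)$ uniformly over the frequencies resolved at $s$.*

*Proof.* Divide the line into intervals $I$ of length $\rho$, with centres $s_I$. By Lemma 1, with probability tending to one $s$ lies in an interval for which $|X_m[k]|\le(R+1)N$ on $\Delta(s_I,13\rho)$ for all $m,k$. Fix such an interval.

If $k$ is resolved somewhere in $I$, there is $s_*\in\Delta(s_I,\rho)$ with $|X_1[k](s_*)|\ge e^{-D}$. For each $m$ choose a sign so that $X_1[k]\pm X_m[k]$ also has modulus at least $e^{-D}$ at $s_*$. Let $g$ be one of these combinations, or $X_1[k]$ itself. Then $|g|\le e^{2D}|g(s_*)|$ on $\Delta(s_*,12\rho)$ for large $N$.

By Jensen's formula, $g$ has at most $3D$ zeros $w_j$ in $\Delta(s_*,6\rho)$. Landau's lemma [16, §3.9, Lemma α] gives
$$\Big|\frac{g'(w)}{g(w)}-\sum_j\frac1{w-w_j}\Big|\le\frac{CD}\rho\qquad\text{on }\Delta(s_*,3\rho).$$

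Over all $k$ and $m$ there are at most $2N^2$ functions $g$. Discard the points of $I$ within $2\sqrt{\rho\varepsilon}$ of any of their zeros $w_j$. The discarded proportion is at most $CN^2D\sqrt{\varepsilon/\rho}$, which tends to zero.

For each remaining $s$, we have $|g'/g|\le CD/\sqrt{\rho\varepsilon}$ on $[s-\varepsilon,s+\varepsilon]$. Hence
$$|g(\tilde s)-g(s)|\le\beta|g(s)|,\qquad \beta=CD\sqrt{\varepsilon/\rho}.$$
It follows that
$$|X_m[k](\tilde s)-X_m[k](s)|\le\beta\big(2|X_1[k](s)|+|X_m[k](s)|\big).$$
Thus $\|\tilde V[k]-V[k]\|\le3\beta\sqrt M\,\|V[k]\|$, and $V[k]\ne0$. Since $MSC[k]$ is the squared cosine of the angle between these vectors, $MSC[k]\ge1-9\beta^2M\to1$. ∎

It remains to show that enough frequencies are resolved.

*Under the hypotheses of Theorem 1.* By induction, $x_n(s)$ has degree $2^n$ and leading coefficient $(-A)^{2^n-1}e_1^{2^n}$. So $X_1[k]$ has degree $d=2^{L-1}$, and Cauchy's estimate gives
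$$\max_{\Delta(s,\rho/2)}|X_1[k]|\ge|A|^{d-1}(e_1\rho/2)^d\ge\exp(-N^22^L)$$
for large $N$. Since $L=o(N)$, we may take $D=N^22^L$. Every frequency is then resolved.

*Under the hypotheses of Theorem 2.* Here $a<0$. For $s\in E$, the series $g_s(w)=\sum_{n\ge0}x_n'(s)w^n$ converges in a disc of radius larger than one, and $g_s(0)=e_1\neq0$. It therefore has finitely many zeros on the unit circle. Moreover,
$$\frac{d}{ds}X_1[k]=g_s(e^{-2\pi ik/L})+O(e^{aL}).$$
This derivative has modulus at least $1/L$ for all but $o(L)$ values of $k$. By Cauchy's estimate these frequencies are resolved, with $D=N^2$.

In both cases $\langle MSC\rangle\to1$ in probability, as required.

### 3.4 Shadowing the chaotic orbits

From now on $E$ belongs to the chaotic case. We need slightly more than genericity. The following proof adapts the argument of [7], based on times of bounded geometry and absolute continuity, to holomorphic curves.

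**Lemma 3.** *Let $Z$ be an invariant Borel set with $\mu(Z)=1$. For almost every $s\in E$, the orbit $\gamma_n(s)$ approaches the orbit of a point of $Z$ exponentially fast.*

*Proof.* Suppose that the exceptional set $E_0$ has positive length, and let $s_0\in E_0$ be a density point. Choose $\alpha\in(0,1)$ and an integer $l\ge1$ with
$$\alpha+\frac{\ln2}l<\limsup_n\frac1n\ln|\gamma_n'(s_0)|.$$
Let $\rho_n\le1$ be the largest radius such that
$$|\gamma_j-\gamma_j(s_0)|\le e^{-\alpha(n-j)}\quad\text{on }\Delta(s_0,\rho_n),\qquad 0\le j\le n. \tag{1}$$
These radii decrease to zero. Cauchy's estimate gives $\rho_n\le1/|\gamma_n'(s_0)|$, and the Schwarz lemma gives $\rho_{n+1}\ge\rho_n/\Lambda$.

Put $\varphi_n(w)=\gamma_n(s_0+\rho_nw)$. Call $n$ *wide* if
$$\max_{|w|\le1/2}|\varphi_n(w)-\varphi_n(0)|\ge(\Lambda e^\alpha)^{-l}.$$
If $n$ is not wide, then $\rho_{n+l}\ge e^{-\alpha l}\rho_n/2$. Indeed, the Schwarz lemma verifies the required inequalities for $j\le n$, and the Lipschitz bound verifies them for $n<j\le n+l$.

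Advancing by $1$ at wide times and by $l$ at other times, we obtain
$$-\ln\rho_n\le\Big(\alpha+\frac{\ln2}l\Big)(n+l)+(\ln\Lambda)\,\#\{j<n:\ j\text{ wide}\}.$$
So the wide times have positive upper density.

The $\varphi_j$ lie in the compact space of holomorphic maps from the unit disc to the closed ball of radius $R+1$. Along a subsequence, the measures $\frac1n\sum_{j<n,\ j\text{ wide}}\delta_{\varphi_j}$ have a nonzero limit. By genericity, its image under $\varphi\mapsto\varphi(0)$ is at most $\mu$.

Consequently there is a limit $\varphi$ of maps $\varphi_j$, along wide times $j\to\infty$, with $q=\varphi(0)$ in any prescribed set of full $\mu$-measure. By (F2), we may require that arclength-almost every point of the unstable manifold $W^u(q)$ lies in $Z$ and in some Pesin block.

The map $\varphi$ is nonconstant. By (1), $|T^{-i}\varphi(w)-T^{-i}q|\le e^{-\alpha i}$ for all $i\ge0$. Thus $\varphi$ embeds some compact real interval $J$ as an arc of $W^u(q)$. A subset of positive length in the interior of this arc lies in $Z$ and in a single Pesin block.

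Since $\varphi_j\to\varphi$ smoothly on $J$, (F3) shows that the local stable manifolds of this subset meet $\varphi_j(J)$ in a set of parameters whose length is bounded below. On the other hand, the proportion of $w\in J$ with $s_0+\rho_jw\in E_0$ tends to one. Some point of $E_0$ therefore has an iterate on the stable manifold of a point of $Z$. As $Z$ is invariant, this is a contradiction. ∎

Lemma 3 and (F4) imply that $\lambda(z)=\lambda_\mu$ and $\frac1n\ln|\gamma_n'|\to\lambda_\mu$ almost everywhere on $E$. We write $\lambda$ for this number. Subdividing $E$ by Egorov's theorem, we assume that the convergence is uniform.

### 3.5 Obtaining independence after the predictability time

By (F2) there are measurable functions $c$, with values in $\mathbb Z/p\mathbb Z$, and $\xi$, with values in a finite alphabet, that together generate the system. They satisfy $c\circ T=c+1$, and the letters $\xi\circ T^n$ are independent of one another and of $c$. Their common law $\pi$ is positive and has entropy $\lambda$.

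Let $F_r$ be the conditional expectation of the position in $\mathbb R^2$, given $c$ and the letters with $|n|\le r$. It is bounded by $R$. Its mean-square error $\eta_r^2$ tends to zero as $r\to\infty$.

Take $Z$ to consist of regular points at which Birkhoff's theorem holds for the letter frequencies and for each of these squared errors. Using Lemma 3, choose measurably a shadowing point in $Z$ for almost every point of $E$.

Continuity of translations in $L^1$ gives $\Pr(\tilde s\in E)\to1$, so we condition on this event. For large $N$, the pair $(s,\tilde s)$ then has density at most $1/(\varepsilon|E|)$, and each marginal has density at most $2/|E|$. Limits valid almost everywhere on $E$ thus hold in probability for both points.

Denote the phases and letters of their shadowing points by $c,\xi_n$ and $\tilde c,\tilde\xi_n$. Put $n_0=\lfloor\tau N\rfloor$ and form the word
$$\Xi=(\xi_0,\dots,\xi_{N-1},\ \tilde\xi_{n_0},\dots,\tilde\xi_{N-1}),$$
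of length $\ell=2N-n_0$. From $\Xi,c,\tilde c$ we reconstruct both orbits:
$$Y_n=F_r(c+n,\xi_{n-r},\dots,\xi_{n+r}),\qquad
\tilde Y_n=\begin{cases}Y_n,&n<n_0,\\ F_r(\tilde c+n,\tilde\xi_{n-r},\dots,\tilde\xi_{n+r}),&n\ge n_0.\end{cases}$$
Letters absent from $\Xi$ are replaced by a fixed letter, which affects only $O(r)$ terms.

Let $0<t<\tau$. Since $\kappa/t>\lambda$, we can apply Lemma 1 with horizon $\lfloor tN\rfloor$ and $\lambda<a<a_1<\kappa/t$. It shows that $\max_{n\le tN}|\gamma_n(s)-\gamma_n(\tilde s)|\to0$ in probability. Both orbits are bounded, so we may let $t\uparrow\tau$ in mean-square estimates. Birkhoff's theorem at the shadowing points then gives
$$\frac1N\sum_{n<N}\Big(|\gamma_n(s)-Y_n|^2+|\gamma_n(\tilde s)-\tilde Y_n|^2\Big)\to2\eta_r^2\quad\text{in probability}. \tag{2}$$

**Lemma 4.** *The word $\Xi$ can be coupled to a word of independent letters of law $\pi$ so that the expected number of differing letters is $o(N)$.*

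The use of (F5) to bound entropy from below comes from [17]. The passage from nearly maximal entropy to such a coupling goes back to Ornstein [10].

*Proof.* Fix $\delta>0$ and take $\delta_0$ from (F5). Cover the ball of radius $R$ by finitely many cells of diameter at most $\delta_0$. Choose $\eta>0$ so small that, for large $N$, there are at most $e^{\delta N}$ ways to select at most $\eta N$ times and one cell for each. Then choose $r$ with $8\eta_r^2<\eta\delta_0^2$.

Let $\mathcal G$ be the event that each orbit is within $\delta_0/2$ of its reconstruction at all but at most $\eta N$ times. By (2), $\Pr(\mathcal G)\to1$.

Fix values of $\Xi,c,\tilde c$. Classify the compatible points $s$ on $\mathcal G$ by their exceptional times and the cells visited at those times. There are at most $e^{\delta N}$ classes. Within a class, orbits stay $\delta_0$-close for $n<N$.

Since $|\gamma_{N-1}'|\ge e^{(\lambda-\delta)N}$ on $E$ for large $N$, (F5) bounds the length of a class by $e^{-(\lambda-2\delta)N}$. Thus $s$ is confined to a set of length at most $e^{-(\lambda-3\delta)N}$. The same holds for $\tilde s$.

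Using the marginal density and the joint density in turn, we get for every word $w$
$$\Pr(\mathcal G,\ \Xi=w)\le C\min\big(e^{-(\lambda-3\delta)N},\ \varepsilon^{-1}e^{-2(\lambda-3\delta)N}\big).$$
Now $\max(\lambda,2\lambda-\kappa)=(2-\tau)\lambda$. The Shannon entropy satisfies $\operatorname{Ent}(\Xi)\ge\Pr(\mathcal G)\operatorname{Ent}(\Xi\mid\mathcal G)$, and $\delta$ is arbitrary. Therefore
$$\operatorname{Ent}(\Xi)\ge\lambda\ell-o(N).$$

The expected letter frequencies of $\Xi$ tend to $\pi$. Its relative entropy with respect to $\pi^{\otimes\ell}$ is thus
$$-\sum_{i=1}^{\ell}\mathbb E\ln\pi(\Xi_i)-\operatorname{Ent}(\Xi)=\lambda\ell+o(N)-\operatorname{Ent}(\Xi)=o(N).$$
Apply (F6). ∎

### 3.6 Controlling the denominator

Let $G_r$ be the first coordinate of $F_r$ minus $\mathbb E_\mu[x\mid c]$. Given $c$, the sequence $G_r\circ T^n$ is centred and $2r$-dependent. Its spectral density $S_r$, taken with respect to $d\omega/2\pi$, is a trigonometric polynomial.

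Since $G_r\to x-\mathbb E_\mu[x\mid c]$ in $L^2(\mu)$, the densities $S_r$ converge in $L^1$ to a function $S$. The spectral measure $\sigma$ of $x$ is the sum of $S\,d\omega/2\pi$ and finitely many atoms. We need the following auxiliary fact, which follows from classical boundary uniqueness theorems.

**Lemma 5.** *$S>0$ almost everywhere.*

*Proof.* Take a measurable partition subordinate to the unstable manifolds. Draw $q$ according to $\mu$, and draw $\tilde q$ independently from the conditional measure on the atom of $q$. Both points have law $\mu$, and they are almost surely distinct by (F2).

The differences $d_n=x(T^nq)-x(T^n\tilde q)$ decay exponentially as $n\to-\infty$. Also $(d_{-1},d_0)\ne(0,0)$, because $y=b\,x\circ T^{-1}$. Choose an event of positive probability on which $|d_n|\le Ce^{\alpha n}$ for $n\le0$, with fixed $C,\alpha>0$, and on which a specified one of $d_{-1},d_0$ has a fixed nonzero sign.

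Let $a_n$ be the integral of $d_n$ over this event. This sequence is bounded, is not identically zero, and decays exponentially as $n\to-\infty$. Moreover $a_n=\int(x\circ T^n)\psi\,d\mu$, where $\psi$ is the difference of the two marginal densities of the event, so that $|\psi|\le1$. By the spectral theorem,
$$a_n=\int e^{in\omega}g(\omega)\,d\sigma(\omega)\qquad\text{for some }g\in L^2(\sigma).$$

The series $\sum_{n\in\mathbb Z}a_nw^n$ defines a nonzero holomorphic function on $e^{-\alpha}<|w|<1$. Its part with $n\le0$ is analytic across the unit circle. By the F. and M. Riesz theorem, the remaining part belongs to the Hardy space $H^1$. The nontangential boundary value at $e^{-i\omega}$ is therefore $g(\omega)S(\omega)$ almost everywhere. By the Luzin–Privalov theorem it is nonzero almost everywhere. (See [18] for both theorems.) ∎

### 3.7 Evaluating the index in the chaotic case

Let $\omega$ be uniform on $[0,2\pi)$, independent of everything else, and put $k=\lfloor L\omega/2\pi\rfloor$. Averaging over $k$ is then integration over $\omega$.

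Each sample lies in at most $2L/H$ segments, and $MH/N$ is bounded below in both theorems. For any sequence $(a_n)$, Parseval's identity therefore bounds its Welch vectors by
$$\frac1L\sum_k\|V_a[k]\|^2\le\frac CN\sum_{n<N}|a_n|^2. \tag{3}$$

In the definitions of $Y_n$ and $\tilde Y_n$, replace $F_r$ by $G_r$. Also replace the letters by those of Lemma 4, extended to two independent infinite sequences of independent letters. Call the resulting series $g_n,\tilde g_n$, and their Welch vectors $U,\tilde U$.

Three errors separate $(V,\tilde V)$ from $(U,\tilde U)$.

1. The reconstruction error has mean square at most $C\eta_r^2+o(1)$, by (2) and (3).
2. The change of letters has mean square $o(1)$ for fixed $r$, by Lemma 4 and (3).
3. The subtracted means are $p$-periodic on each of at most two intervals. For $\omega\notin(2\pi/p)\mathbb Z$ their Fourier sums are bounded, so they contribute $O(L^{-1/2})$.

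Hence, for every $\delta>0$,
$$\lim_{r\to\infty}\limsup_{N\to\infty}\Pr\big(\|V[k]-U[k]\|+\|\tilde V[k]-\tilde U[k]\|>\delta\big)=0. \tag{4}$$

The phases $c,\tilde c$ may depend on the new letters. However, they take only $p^2$ values. A common limit in probability for all fixed pairs of phases is therefore also the limit for the actual pair. So we fix $r$ and the phases.

The sequence $(g_n,\tilde g_n)$ is now bounded, centred and $2r$-dependent. Its two components agree for $n<n_0$, and $(\tilde g_n)_{n\ge n_0}$ is independent of $g$. Summing the periodic covariances over an integer interval $I$ gives
$$\mathbb E\Big|\sum_{n\in I}g_ne^{-in\omega}\Big|^2=(\#I)\,S_r(\omega)+O(1), \tag{5}$$
uniformly in $I$ and $\omega$. The same holds for $\tilde g$. The fourth moments of these sums are $O((\#I)^2)$.

*End of the proof of Theorem 1.* The proportion of segments lying before $n_0$ tends to $\tau$. Each has expected cross-periodogram $S_r(\omega)+o(1)$. Segments lying after $n_0$ have expected cross-periodogram zero, and only $O(L/H)=o(M)$ segments contain $n_0$.

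Each segment is independent of all but $O(L/H)$ others. The variances of the three averaged periodograms are thus $O(L/(HM))=O(L/N)$. Consequently
$$\big(\|U\|^2,\ \|\tilde U\|^2,\ \langle U,\tilde U\rangle\big)\to S_r(\omega)\,(1,1,\tau)$$
in probability. By (4) and $S_r\to S$, the corresponding limit for $V,\tilde V$ is $S(\omega)(1,1,\tau)$.

Lemma 5 allows us to divide, so $MSC[k]\to\tau^2$ in probability. Since $0\le MSC\le1$, the average over $k$ has the same limit. ∎

*Proof of the convergence in Theorem 2.* Take two frequencies $\omega_1,\omega_2$ such that none of $2\omega_1$, $2\omega_2$, $\omega_1\pm\omega_2$ belongs to $(2\pi/p)\mathbb Z$. Almost every pair qualifies.

By the central limit theorem for bounded, finitely dependent arrays, the vectors $(U,\tilde U)$ at these frequencies are jointly asymptotically Gaussian. Before normalization, the covariances between the two frequencies and the second moments without complex conjugation are bounded geometric sums. They vanish in the limit. The remaining covariances are determined by (5) and the overlaps of the segments.

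The limits are therefore independent, with the laws of
$$\sqrt{C_0S_r(\omega_j)}\,(\zeta,\tilde\zeta),\qquad C_0=\lim \frac N{ML},$$
where the Brownian motions separate at time $\tau$. Computing the mean and variance shows that, for every bounded Lipschitz function $\Psi$,
$$\frac1L\sum_k\Psi(U[k],\tilde U[k])\to\mathbb E\,\Psi\big(\sqrt{C_0S_r(\omega)}\,(\zeta,\tilde\zeta)\big)$$
in probability. By (4), this also holds with $V,\tilde V,S$ in place of $U,\tilde U,S_r$.

Thus the empirical distribution of $(V[k],\tilde V[k])$ converges weakly in probability. The coherence is bounded, invariant under scaling, and continuous wherever both vectors are nonzero. By Lemma 5 the limiting law gives this set full measure. Hence $\langle MSC\rangle\to\Phi(\tau)$. ∎

### 3.8 Inverting the function $\Phi$

It remains to prove the first sentence of Theorem 2. Let $P(\zeta)=\zeta\zeta^*/\|\zeta\|^2$, and let $\mathcal F_t$ be the filtration of $W$. The coherence of $\zeta$ and $\tilde\zeta$ is $\operatorname{tr}\big(P(\zeta)P(\tilde\zeta)\big)$. Conditional independence gives
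$$\Phi(t)=\mathbb E\,\big\|\mathbb E[P(\zeta)\mid\mathcal F_t]\big\|_{HS}^2 ,$$
with the Hilbert–Schmidt norm. This is the second moment of a bounded Brownian martingale, so $\Phi$ is continuous and nondecreasing. Clearly $\Phi(1)=1$. Since $\operatorname{tr}P=1$, we also have $\Phi(0)\ge1/M$.

Suppose that $\Phi$ is constant on an interval $J$. Shrink $J$ so that it contains no endpoint of any $J_m$. Let $\chi\in\{0,1\}^M$ indicate which $J_m$ contain $J$. These segments cover $[0,1]$, so $\chi\neq0$. We can write $\zeta=\chi\,W(J)+\zeta^\circ$, where the increment $W(J)$ is independent of $\zeta^\circ$.

The martingale is constant on $J$, so $\mathbb E[P(\zeta)\mid W(J)]$ is constant. Hence $\mathbb EP$ does not change when the covariance $\Sigma$ of $\zeta$ is replaced by $\Sigma+t\chi\chi^{\mathsf T}$, for small $t$.

The matrix $\Sigma$ is positive definite, since the indicators of the $J_m$ are linearly independent. Let $\Gamma$ be the real symmetric solution of
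$$\Gamma\Sigma+\Sigma\Gamma=\chi\chi^{\mathsf T}.$$
It is not a scalar matrix, because $\Sigma$ has rank $M\ge2$. The vector $e^{t\Gamma}\zeta$ has covariance $\Sigma+t\chi\chi^{\mathsf T}+O(t^2)$. As $\mathbb EP$ depends smoothly on the covariance, $\mathbb EP(e^{t\Gamma}\zeta)$ has derivative zero at $t=0$.

On the other hand,
$$\frac d{dt}\Big|_{t=0}\operatorname{tr}\big(\Gamma P(e^{t\Gamma}\zeta)\big)=2\left(\frac{\|\Gamma\zeta\|^2}{\|\zeta\|^2}-\frac{\langle\Gamma\zeta,\zeta\rangle^2}{\|\zeta\|^4}\right).$$
This is almost surely positive by the Cauchy–Schwarz inequality, since $\zeta$ is almost surely not an eigenvector of $\Gamma$. Taking expectations gives a contradiction. ∎

## 4. Discussion of the results

The theorems turn the comparison of $f$ with $\lambda$ in [1] into a calibration. Whenever $\lambda>\kappa$, the exponent is the limit of $\kappa\,10^{f/20}$ in the setting of Theorem 1, and of $\kappa/\Phi^{-1}(10^{-f/10})$ in the setting of Theorem 2. By Theorem 1, $\lambda>0$ if and only if the limiting index is positive for all sufficiently small $\kappa$.

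The required record length is also sharp. Let $\lambda>0$ and take $N\sim\beta\lambda^{-1}\ln(1/\varepsilon)$ samples. The limit of $f$ is zero for $\beta\le1$ and positive for $\beta>1$. This gives a precise meaning to the claim that the method works on short series.

One expectation in [1] needs a correction. With a fixed number of segments, the average coherence of chaotic series does not tend to zero. Its limit exceeds $1/M$, in agreement with the known bias of coherence estimates for Gaussian signals [19]. With nine segments, the limiting index stays below $10\log_{10}9\approx9.54$ dB.

Compared with the validity results for the 0–1 test [3,4], no information on the decay of correlations is required, and the output is a value of the exponent. Theorem 1 covers periodic windows, bifurcation parameters, the accumulation of period doublings, coexisting attractors and area-preserving mappings.

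The results have three limitations.

* They concern exact, noise-free orbits and give no rate of convergence.
* They do not decide at which parameters $\lambda$ is positive.
* Theorem 2 omits the event $\lambda=0$ for the unmodified estimator.

The last omission disappears if $1/N$ is added to each of $\|V\|^2$, $\|\tilde V\|^2$ and $|\langle V,\tilde V\rangle|$. For $\lambda\le0$ these three quantities differ by exponentially small amounts, by Lemma 1, so the modified coherence tends to one. For $\lambda>0$ the limit is unchanged, by Lemma 5.

## 5. Conclusions

For every dissipative or area-preserving Hénon mapping, the IAMSCI of two exponentially close random orbits converges to $20\log_{10}\max(1,\lambda/\kappa)$ when $L\to\infty$ and $L/N\to0$. The limit depends on the dynamics only through the largest Lyapunov exponent. Every exponent above the chosen resolution $\kappa$ can be recovered from the index, and this remains true with the nine overlapping segments of the original proposal.

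## References

1. C. R. Fadragas and R. Orozco Morales, Applying the inverse average magnitude squared coherence index for determining order-chaos transition in a system governed by Hénon mapping dynamics, arXiv:nlin/0304044 (2003).
2. Using the magnitude-squared coherence for determining order-chaos transition in a system governed by logistic equation dynamics, arXiv:nlin/0304043 (2003), companion paper to [1].
3. G. A. Gottwald and I. Melbourne, On the validity of the 0–1 test for chaos, *Nonlinearity* **22** (2009).
4. I. Melbourne and G. A. Gottwald, Power spectra for deterministic chaotic dynamical systems, *Nonlinearity* **21** (2008).
5. M. Benedicks and L.-S. Young, Markov extensions and decay of correlations for certain Hénon maps, *Astérisque* **261** (2000).
6. G. Boffetta, M. Cencini, M. Falcioni and A. Vulpiani, Predictability: a way to characterize complexity, *Phys. Rep.* **356** (2002).
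7. D. Burguet, SRB measures for $C^\infty$ surface diffeomorphisms, *Invent. Math.* **235** (2024); arXiv:2111.06651, Theorem 1.
8. F. Ledrappier, Propriétés ergodiques des mesures de Sinaï, *Publ. Math. IHÉS* **59** (1984).
9. F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, Part I, *Ann. of Math.* **122** (1985).
10. D. S. Ornstein, *Ergodic Theory, Randomness, and Dynamical Systems*, Yale University Press (1974).
11. L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity*, Cambridge University Press (2007).
12. D. Ruelle, Ergodic theory of differentiable dynamical systems, *Publ. Math. IHÉS* **50** (1979).
13. Y. Yomdin, Volume growth and entropy, *Israel J. Math.* **57** (1987).
14. K. Marton, A simple proof of the blowing-up lemma, *IEEE Trans. Inform. Theory* **32** (1986).
15. P. D. Welch, The use of fast Fourier transform for the estimation of power spectra, *IEEE Trans. Audio Electroacoust.* **15** (1967).
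16. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press (1986).
17. D. Burguet, Entropy of physical measures for $C^\infty$ dynamical systems, *Comm. Math. Phys.* **375** (2020).
18. P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed., Cambridge University Press (1998).
19. G. C. Carter, C. H. Knapp and A. H. Nuttall, Estimation of the magnitude-squared coherence function via overlapped fast Fourier transform processing, *IEEE Trans. Audio Electroacoust.* **21** (1973).
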